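\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hP}{\widehat{\mathcal{P}}}

\begin{document}

\title[Plane quartics and two lines]{A short proof of the comparison
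theorem for plane quartics and two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo, Martinez-Garcia and Zhang proved that periods of $K3$ double
planes identify the GIT moduli space of a plane quartic and two lines with
a Baily-Borel compactification. We give a short proof which does not
examine the boundary of either space and does not use Looijenga's
compactifications. It identifies the ring of invariants with the ring of
automorphic forms, for labeled as well as unlabeled lines.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space that can be built both from invariant theory and from
periods has two compactifications, and one wants to know how they are
related. This has been worked out for plane sextics \cite{Sha80,Loo03} and
for a quintic together with a line \cite{Laz09}, among other cases. This
article concerns triples $(C,L_1,L_2)$, where $C$ is a plane quartic and
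$L_1,L_2$ are lines. Gallardo, Martinez-Garcia and Zhang showed that here
the two constructions give the same space
\cite[Theorems 1.1 and 1.2]{GMZ18}. Our purpose is to simplify the proof.

In Section~\ref{sec:GIT} we recall the GIT quotient
$\overline{\calM}(1,1)$ of the space of triples by $\mathrm{SL}_3$, with
linearization $\calO(1,1,1)$. It has an open subset $\calM_0$ where the
sextic $C+L_1+L_2$ has at worst simple singularities. For a triple in
$\calM_0$, resolving the double plane branched along this sextic gives a
$K3$ surface. When the triple is generic, the exceptional curves and the
curves over the two lines span a lattice $M$ of rank $10$. The periods then
lie in a quotient $\calD/\Gamma$ of the type IV domain attached to
$M^\perp$, where $\Gamma$ accounts for reordering the points of
$C\cap L_1$ and of $C\cap L_2$ (see Subsection~\ref{sec:period}).

\begin{theorem}[Theorem~\ref{thm:comparison}]\label{thm:A}
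The period map for generic triples extends to an isomorphism
$\calP\colon\calM_0\to\calD/\Gamma$. Its value at every triple is the
period point of the associated $K3$ surface with an $M$-polarization.
\end{theorem}

We work with equations instead of curves, and with holomorphic $2$-forms
instead of Hodge structures, so that the period map becomes a map of cones.
It extends to special triples by continuity, and it is an open embedding by
the Torelli theorem and Zariski's Main Theorem. The point is to see that
its image is closed. A parity argument (Lemma~\ref{lem:parity}) shows that
every point of $\calD$ is the period of a double plane. So if the periods
of a sequence of triples converge, then the sextics converge after changes
of coordinates. Their factorizations then converge along a subsequence.

Forgetting the order of the lines gives a quotient $\overline{\calM}^*$ of
$\overline{\calM}(1,1)$, an open subset $\calM_0^*$, a larger group
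$\Gamma'$, and a period map $\calP'\colon\calM_0^*\to\calD/\Gamma'$. Both
kinds of compactification are defined by homogeneous functions on cones.
Hence Hartogs' theorem is enough to compare them.

\begin{theorem}[Theorem~\ref{thm:comparison}]\label{thm:B}
The maps $\calP$ and $\calP'$ extend to isomorphisms of projective
varieties
\[
\overline{\calM}(1,1)\xrightarrow{\ \cong\ }(\calD/\Gamma)^*,\qquad
\overline{\calM}^*\xrightarrow{\ \cong\ }(\calD/\Gamma')^*
\]
onto the Baily-Borel compactifications. In both cases, automorphic forms of
weight $2k$ correspond to invariants of multidegree $(k,k,k)$, which in the
second case are symmetric in the two lines.
\end{theorem}

Theorem~\ref{thm:A} and the second isomorphism in Theorem~\ref{thm:B} are
the two main theorems of \cite{GMZ18}. The labeled case of
Theorem~\ref{thm:B} answers the question in \cite[\S3.7]{GMZ18}. That paper
also studies other linearizations and lists the boundary components. We
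neither use nor reprove those results.

We end with some remarks on earlier work. The proof in \cite{GMZ18}
constructs $M$-polarizations for special triples, and proves surjectivity,
by means of Laza's normalized embeddings for a quintic and a line
\cite{Laz09}. It then uses a classification of the GIT boundary and
Looijenga's comparison theorem \cite[Theorem 7.6]{Loo03}. The closest work
to ours, and the shortest earlier proof that we know, is due to Yu and
Zheng \cite{YZ18}. They treat all types of nodal sextics; see \cite{YZZ25}
for simple singularities. They start from the theorem of Shah and Looijenga
that the GIT quotient of all sextics is a Looijenga compactification
\cite[Theorem 8.6]{Loo03}. Using the functoriality of such
compactifications \cite[Theorem A.13]{YZ20}, they realize both sides as the
normalization of one subvariety. A further criterion decides when the
result is a Baily-Borel compactification. The proof below needs none of
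these results. Apart from general facts on quotients, lattices and complex
spaces, it uses only the textbook results collected in
Theorem~\ref{thm:K3} and the Baily-Borel theorem.

Several of the ideas are borrowed. The comparison with the space of all
sextics through a finite map is that of Yu and Zheng, though we need it
only for sextics with simple singularities. Passing to cones and extending
functions across codimension two is Looijenga's method
\cite{Loo03,Loo07}. Birationality of the period map for a quartic and two
unlabeled lines was proved by Ma \cite[Proposition 10.4]{Ma15}. Precedents
for individual lemmas are noted where they occur. We work over $\bC$.

\section{The GIT quotients and their cones}\label{sec:GIT}

Put $G=\mathrm{SL}_3$. A point $y$ of a normal affine $G$-variety $Y$ is
\emph{stable} if its orbit is closed and its stabilizer is finite. By the
Hilbert-Mumford criterion, this holds if and only if
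$\lim_{t\to0}\lambda(t)y$ exists for no non-trivial one-parameter subgroup
$\lambda$. If $Y_0$ is an invariant open set of stable points, then the
orbit space $Y_0/G$ is open in the normal variety $\Spec\bC[Y]^G$
\cite{MFK94}. The map $Y_0\to Y_0/G$ is open in the classical topology, and
invariant holomorphic maps descend along it.

\subsection{Plane sextics}

Let $V_d$ be the space of ternary forms of degree $d$. Let
$V^\circ\subset V_6$ be the Zariski open set of forms defining reduced
curves with at worst simple singularities. For $F\in V^\circ$, the double
plane $\{w^2=F(x)\}\subset\bP(1,1,1,3)$ has at worst rational double
points, and its minimal resolution $S_F$ is a $K3$ surface. It carries the
pullback $h_F$ of the class of a line, and the nowhere vanishing
holomorphic form
\[
\omega_F=\eta/w,\qquad
\eta=x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1 .
\]
The isomorphisms $\psi\colon S_F\to S_{F'}$ with $\psi^*h_{F'}=h_F$ are
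those covering projective transformations. They are therefore the maps
\begin{equation}\label{eq:iso}
\psi(x,w)=(gx,cw),\qquad g\in G,\quad c\in\bC^*,\quad F'(gx)=c^2F(x).
\end{equation}
Since $\eta$ is $G$-invariant, $\psi^*\omega_{F'}=c^{-1}\omega_F$. In
particular, if $\psi$ also matches the $2$-forms, then $F'=g\cdot F$.

The next lemma is due to Shah \cite{Sha80}. We prove it directly, using the
known link between stability and integrability (compare
\cite[\S10]{Hac04} and \cite{KL04}).

\begin{lemma}\label{lem:stable}
Every $F\in V^\circ$ is stable.
\end{lemma}

\begin{proof}
The measure $\mu_F=\eta\wedge\bar\eta/|F|$ on $\bP^2$ has finite mass
$\frac12\int_{S_F}\omega_F\wedge\bar\omega_F$, and this mass is constant on
the orbit of $F$. Suppose that $F_0=\lim_{t\to0}\lambda(t)F$ exists, with
$\lambda$ non-trivial. By Fatou's lemma, $F_0\neq0$ and $\mu_{F_0}$ has
finite mass. This measure is $\lambda$-invariant and positive on non-empty
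open sets. But if $x_i,x_j$ are coordinates of different $\lambda$-weights,
then the translates of $\{1<|x_i/x_j|<2\}$ by the powers of $\lambda(2)$
are disjoint. This is a contradiction.
\end{proof}

Thus $V^\circ/G$ is a normal variety of dimension $28-8=20$.

\subsection{A quartic and two lines}

Triples are parametrized by $\calR=\bP V_4\times\bP V_1\times\bP V_1$. The
affine cone over its Segre embedding is the normal $19$-dimensional variety
\[
X=\{f\otimes\ell_1\otimes\ell_2\}\subset V_4\otimes V_1\otimes V_1,
\qquad \bC[X]=\bigoplus_{k\geqslant0}H^0(\calR,\calO(k,k,k)).
\]
Let $R=\bC[X]^G$, and let $\tau$ be the involution exchanging $\ell_1$ and
$\ell_2$. The GIT quotients for labeled and unlabeled lines are
\[
\overline{\calM}(1,1)=\Proj R,\qquad \overline{\calM}^*=\Proj R^\tau .
\]

The multiplication map $m\colon X\to V_6$,
$f\otimes\ell_1\otimes\ell_2\mapsto f\ell_1\ell_2$, is equivariant. It is
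the restriction of a linear map whose kernel meets $X$ only in $0$, so it
is finite. Put $X_0=m^{-1}(V^\circ)$, a smooth irreducible variety. Its
points are stable by Lemma~\ref{lem:stable}, since a limit of $\lambda(t)u$
would give a limit of $\lambda(t)m(u)$. Hence $X_0/G$ is a normal variety
of dimension $11$. The images of $X_0$ in $\calR$, $\overline{\calM}(1,1)$
and $\overline{\calM}^*$ are open sets, denoted by $\calR_0$, $\calM_0$ and
$\calM_0^*$.

\begin{lemma}\label{lem:codim}
The complement of $\calR_0$ in $\calR$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Suppose that $C$ is smooth and $L_1\neq L_2$. Then $C+L_1+L_2$ is reduced.
Its singular points are double points, except possibly for a triple point
at $L_1\cap L_2$ with at least two distinct tangents. Such points have type
$A_n$ or $D_n$ \cite[\S II.8]{BHPV04}. So $\calR\setminus\calR_0$ lies in
the union of the locus $\{L_1=L_2\}$, which has codimension $2$, and the
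irreducible divisor $\{C\text{ singular}\}$. This divisor meets $\calR_0$,
as a nodal quartic with two general lines shows.
\end{proof}

\section{The moduli of triples via periods of $K3$ surfaces}

\subsection{On $K3$ surfaces of degree two}

Let $\Lambda$ be the $K3$ lattice, which is even and unimodular of
signature $(3,19)$. A \emph{marking} of a $K3$ surface $S$ is an isometry
$H^2(S,\bZ)\to\Lambda$. We use the following classical results. See
\cite[Chapters 7 and 8]{Huy16} for (1)--(3), \cite{May72,SD74} for (4), and
\cite{Art74} for (5).

\begin{theorem}\label{thm:K3}
Let $S$ and $S'$ be projective $K3$ surfaces.
\begin{enumerate}
\item A Hodge isometry $H^2(S',\bZ)\to H^2(S,\bZ)$ taking some ample class
to an ample class is induced by an isomorphism $S\to S'$.
\item Every $\omega\in\Lambda_\bC$ with $(\omega,\omega)=0$ and
$(\omega,\bar\omega)>0$ is the class of a holomorphic $2$-form on some
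marked $K3$ surface.
\item The group $W(S)$ generated by reflections in the $(-2)$-classes of
$\Pic(S)$ is transitive on the chambers into which their mirrors cut the
positive cone. The ample cone is a chamber, and each orbit in the positive
cone contains exactly one nef class.
\item Let $H\in\Pic(S)$ be nef with $(H,H)=2$. If no $E\in\Pic(S)$ has
$(E,E)=0$ and $(E,H)=1$, then $(S,H)\cong(S_F,h_F)$ for some
$F\in V^\circ$.
\item A proper flat family of surfaces with at worst rational double points
has a simultaneous minimal resolution, analytically locally on the base and
after a finite surjective base change.
\end{enumerate}
\end{theorem}

We also use Zariski's Main Theorem in analytic form: \emph{a holomorphic
map with finite fibers between normal complex spaces of the same pure
dimension, which is injective on a dense open subset, is an open
embedding.} Indeed, such a map is open, hence injective, and its inverse is
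holomorphic by normality \cite{GR84}.

Fix $h\in\Lambda$ with $(h,h)=2$; all such vectors are equivalent under
$O(\Lambda)$. Its stabilizer $O_h$ acts properly discontinuously on the
$20$-dimensional manifold
\[
\Omega=\{\omega\in\Lambda_\bC\mid
(\omega,h)=(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]
Note that we do not projectivize. For $F\in V^\circ$, let
$p(F)\in\Omega/O_h$ be the class of $\omega_F$ under any marking that takes
$h_F$ to $h$. Call $\omega\in\Omega$ \emph{unigonal} if some $E\in\Lambda$
satisfies $(E,\omega)=(E,E)=0$ and $(E,h)=1$. The following is the usual
description of the periods of double planes, with the $2$-form retained.

\begin{proposition}\label{prop:sextics}
The map $p$ induces an open embedding $V^\circ/G\to\Omega/O_h$. Its image
contains the class of every $\omega$ that is not unigonal.
\end{proposition}

\begin{proof}
The numbers refer to Theorem~\ref{thm:K3}. On a simultaneous resolution as
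in (5), the $\omega_F$ form a holomorphic relative $2$-form. So $p$ is
locally holomorphic after a finite surjective base change, and is therefore
holomorphic on the manifold $V^\circ$. It is $G$-invariant by
\eqref{eq:iso}.

If $p(F)=p(F')$, some isometry $\phi$ takes $(h_{F'},\omega_{F'})$ to
$(h_F,\omega_F)$. By (3) there is $s\in W(S_F)$ such that $s\phi$ matches
the ample cones. Then $sh_F$ is nef, so $sh_F=h_F$. Also
$s\omega_F=\omega_F$. By (1) and \eqref{eq:iso} we get $F'\in G\cdot F$.
Zariski's Main Theorem now gives the first assertion.

Suppose that $\omega$ is not unigonal, and realize it by (2). The surface
is projective, since $h$ is a $(1,1)$-class of positive square. By (3) we
can make $h$ nef, changing the marking by an element of $\pm W(S)$ and the
form by the same sign. By (4) the polarized surface is some $(S_F,h_F)$.
Rescaling $F$ makes $\omega_F$ equal to the given form.
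\end{proof}

\subsection{The lattice of a generic triple}

For $u\in X_0$ write $S_u=S_{m(u)}$ and $\omega_u=\omega_{m(u)}$. Let
$U\subset X_0$ be the dense Zariski open set where $C$ is smooth and
$C+L_1+L_2$ has only nodes. There are then nine nodes. Blowing them up in
the double planes shows that the $S_u$ form a smooth family over $U$.

Let $u\in U$, and write $h$ for the pullback of a line to $S_u$. Following
\cite{GMZ18}, we denote the exceptional classes over $L_1\cap L_2$,
$C\cap L_1$ and $C\cap L_2$ by $\gamma$, by $\alpha_1,\dots,\alpha_4$ and by
$\beta_1,\dots,\beta_4$. These nine classes have square $-2$. Together with
$h$ they form an orthogonal basis of a lattice $N$. The class
\[
a_n=nh-\gamma-\textstyle\sum\alpha_i-\sum\beta_j
\]
is ample for $n\gg0$. The smooth rational curves over $L_1$ and $L_2$ have
classes
\begin{equation}\label{eq:lines}
l_1=\tfrac12\bigl(h-\gamma-\textstyle\sum\alpha_i\bigr),\qquad
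l_2=\tfrac12\bigl(h-\gamma-\textstyle\sum\beta_j\bigr).
\end{equation}
Set $M=N+\bZ l_1+\bZ l_2$. The next lemma is known
\cite[\S3.2]{GMZ18}, \cite[\S3.2]{YZ18}; we include a quick proof.

\begin{lemma}\label{lem:primitive}
The lattice $M$ is primitive in $H^2(S_u,\bZ)$.
\end{lemma}

\begin{proof}
The surface $S_u$ is a double cover of the blow-up $Y$ of $\bP^2$ at the
nine nodes, and the covering involution $\iota$ fixes $M$ pointwise.
Suppose that a non-zero multiple of $x\in H^2(S_u,\bZ)$ lies in $M$. Then
$x$ is an $\iota$-invariant divisor class. After adding a multiple of
$a_n$, we may assume that it is effective. The involution acts on the
projective space $|x|$, so it fixes a member. An invariant divisor is a sum
of pullbacks from $Y$ and ramification curves. The pullbacks have classes
in $N$. The ramification curves have classes $l_1$, $l_2$ and
$2h-\frac12(\sum\alpha_i+\sum\beta_j)=h+\gamma+l_1+l_2$. Hence $x\in M$.
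\end{proof}

\subsection{The period map for generic triples}\label{sec:period}

Fix $u_0\in U$ and take $\Lambda=H^2(S_{u_0},\bZ)$, with its classes
$h,\gamma,\alpha_i,\beta_j$ and its sublattice $M$. The lattice $T=M^\perp$
has signature $(2,10)$. Let $\hD$ be the one of the two components of
$\Omega\cap T_\bC$ that contains $\omega_{u_0}$. It is a closed submanifold
of $\Omega$ of dimension $11$, and $\calD=\hD/\bC^*$ is the period domain.

\begin{definition}
Let $\widetilde\Gamma$ be the group of isometries of $\Lambda$ that fix $h$
and $\gamma$, preserve each of the sets $\{\alpha_i\}$ and $\{\beta_j\}$,
and preserve $\hD$. Define $\widetilde\Gamma'$ in the same way, but allow
the two sets to be exchanged. Let $\Gamma$ and $\Gamma'$ be the images of
these groups in $O(T)$.
\end{definition}

\begin{remark}
Isometries of $M$ and $T$ glue to an isometry of $\Lambda$ exactly when
they agree on $M^*/M\cong T^*/T$ \cite[\S\S1.5--1.6]{Nik79}. Thus $\Gamma$
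consists of the isometries of $T$ that preserve $\calD$ and act on $T^*/T$
as some permutation of the $\alpha_i$ and of the $\beta_j$ does. For
$\Gamma'$ the exchange is also allowed. So these groups have finite index
in $O(T)$, and they are the groups of \cite[\S3.3 and \S3.6]{GMZ18}.
\end{remark}

For $u\in U$, call a marking of $S_u$ \emph{admissible} if it respects $h$,
$\gamma$ and each of the sets $\{\alpha_i\}$, $\{\beta_j\}$, and takes
$\omega_u$ into $\hD$. Parallel transport in $U$ preserves admissibility.
As $U$ is connected, admissible markings exist for all $u\in U$. They are
unique up to $\widetilde\Gamma$. The image of $\omega_u$ therefore defines
a holomorphic map
\[
\hP\colon U\to\hD/\Gamma,
\]
whose projectivization is the period map $\calP$ for generic triples. Let
$b\colon\hD/\Gamma\to\Omega/O_h$ be induced by the inclusion. By
construction and \eqref{eq:iso}, for $g\in G$ and $t\in\bC^*$ we have
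\begin{equation}\label{eq:identities}
b\circ\hP=p\circ m,\qquad \hP(gu)=\hP(u),\qquad \hP(t^2u)=t^{-1}\hP(u).
\end{equation}

\begin{lemma}\label{lem:generic}
The map $\hP$ is injective on $U/G$.
\end{lemma}

\begin{proof}
Suppose that $\hP(u)=\hP(u')$. Suitable admissible markings give an
isometry $H^2(S_{u'},\bZ)\to H^2(S_u,\bZ)$ which takes $\omega_{u'}$ to
$\omega_u$ and respects $h$, $l_1$, $l_2$ and the ample class $a_n$. By
Theorem~\ref{thm:K3}(1) it comes from an isomorphism. By \eqref{eq:iso},
this isomorphism covers some $g\in G$ with $m(gu)=m(u')$. A $(-2)$-curve is
determined by its class, so $g$ takes the two lines of $u$ to those of
$u'$, in order. A point of $X_0$ is determined by its two lines and its
image under $m$. Hence $gu=u'$.
\end{proof}

\subsection{Extension to non-generic triples}

\begin{proposition}\label{prop:extension}
The map $\hP$ extends to a holomorphic map $X_0\to\hD/\Gamma$ satisfying
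\eqref{eq:identities}.
\end{proposition}

\begin{proof}
It suffices to show that $\hP$ has a limit at each $u\in X_0$. The limits
then define a continuous extension, which satisfies \eqref{eq:identities}
by continuity and is holomorphic by Riemann's extension theorem.

By proper discontinuity, $p(m(u))$ has a nested basis of neighborhoods $Z$
with the following property. The preimage of $Z$ in $\Omega$ is a disjoint
union of open sets $Z_\nu$, one for each point $\nu$ over $p(m(u))$, and
$Z_\nu$ shrinks to $\nu$ as $Z$ shrinks.

Choose a path in $U$ tending to $u$, and transport an admissible marking
along it. Since $p\circ m$ is continuous at $u$, the period eventually lies
over any given $Z$, and then it stays in a single $Z_\nu$. So it converges
to some $\nu$. We have $\nu\in\hD$ because $\hD$ is closed.

Now take a ball $B\subset X_0$ around $u$ with $p(m(B))\subset Z$. The set
$B\cap U$ is connected, being the complement of a proper analytic subset.
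So the marking can be transported from the tail of our path to any point of
$B\cap U$ within $B\cap U$. During this transport the period cannot leave
$Z_\nu$. Hence $\hP(B\cap U)$ lies in the image of $Z_\nu\cap\hD$. As $Z$
is arbitrarily small, $\hP$ tends to the class of $\nu$ at $u$.
\end{proof}

\begin{remark}\label{rem:polarization}
As $\nu$ lies over $p(m(u))$, some marking of $S_u$ respects $h$ and takes
$\omega_u$ to $\nu$. Since $\nu\perp M$, the inverse of this marking embeds
$M$ primitively in $\Pic(S_u)$. Thus $\hP(u)$ is the period of $S_u$ with
an $M$-polarization, for every $u\in X_0$.
\end{remark}

\subsection{Bijectivity of the period map}

The next lemma is the key step. For a quintic and a line, the corresponding
fact is part of \cite[Proposition 4.31]{Laz09}. The root $h-2E$ is used in
a similar way in \cite[\S3.3]{YZZ25}, for periods with no additional roots,
and a count of half-integral coefficients occurs in \cite[\S3.2]{YZ18}.

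\begin{lemma}\label{lem:parity}
No point of $\hD$ is unigonal.
\end{lemma}

\begin{proof}
Suppose that $\omega\in\hD$ and $E\in\Lambda$ satisfy $(E,\omega)=(E,E)=0$
and $(E,h)=1$. Since $h=2l_1+\gamma+\sum\alpha_i$, some
$e\in\{\gamma,\alpha_1,\dots,\alpha_4\}$ has $(E,e)$ odd. Put
$\delta=h-2E$. Both $\delta$ and $e$ have square $-2$, and both lie in the
negative definite space
$\langle h,\operatorname{Re}\omega,\operatorname{Im}\omega\rangle^\perp
\subset\Lambda_\bR$. Moreover $|(\delta,e)|=2|(E,e)|\geqslant2$. The
Cauchy-Schwarz inequality forces $\delta=\pm e$. So $E=\frac12(h\mp e)$,
and $E\in M$ by Lemma~\ref{lem:primitive}.

Every element of $M$ is congruent modulo $N$ to $0$, $l_1$, $l_2$ or
$l_1+l_2$. By \eqref{eq:lines}, it has a non-integral coefficient at $0$,
$5$, $5$ or $8$ of the nine exceptional classes, respectively. For $E$ this
number is $1$, a contradiction.
\end{proof}

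\begin{theorem}\label{thm:cones}
The map $\hP\colon X_0/G\to\hD/\Gamma$ is an isomorphism of complex spaces.
\end{theorem}

\begin{proof}
Both spaces are normal and connected of dimension $11$. The fibers are
finite, because $b\circ\hP=p\circ m$, the map $m$ is finite, and $p$
separates orbits. By Lemma~\ref{lem:generic} and Zariski's Main Theorem,
$\hP$ is an open embedding.

It remains to show that the image is closed. Suppose that $\hP(u_n)\to y$,
with $u_n\in X_0$. By Lemma~\ref{lem:parity} and
Proposition~\ref{prop:sextics}, $b(y)=p(F)$ for some $F\in V^\circ$. Then
$p(m(u_n))\to p(F)$. Since $p$ is open and its fibers are orbits, there are
$g_n\in G$ with $m(g_nu_n)\to F$. As $m$ is proper, a subsequence of
$g_nu_n$ converges to some $u\in X$ with $m(u)=F$. Thus $u\in X_0$ and
$\hP(u)=y$.
\end{proof}

\subsection{Unlabeled triples}

We have $(S_{\tau u},\omega_{\tau u})=(S_u,\omega_u)$, with the roles of
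$\{\alpha_i\}$ and $\{\beta_j\}$ exchanged. An admissible marking for
$\tau u_0$ is therefore an element
$\sigma\in\widetilde\Gamma'\setminus\widetilde\Gamma$. It normalizes
$\Gamma$ and generates $\Gamma'$ together with $\Gamma$. Composing with
$\sigma$ turns admissible markings for $u$ into admissible markings for
$\tau u$. Hence
\begin{equation}\label{eq:swap}
\hP\circ\tau=\sigma\circ\hP
\end{equation}
on $U$, and by continuity on $X_0$. By \eqref{eq:identities} and
\eqref{eq:swap}, $\hP$ induces the period maps
$\calP\colon\calM_0\to\calD/\Gamma$ and
$\calP'\colon\calM_0^*\to\calD/\Gamma'$.

\subsection{The GIT and the Baily-Borel compactifications}

Let $A_k(\Gamma)$ be the space of automorphic forms of weight $k$. These
are the $\Gamma$-invariant holomorphic functions on $\hD$ that are
homogeneous of degree $-k$. No growth condition is needed, since
$\dim\calD\geqslant3$. By the theorem of Baily and Borel
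\cite[\S10]{BB66}, the ring $A(\Gamma)=\bigoplus_{k\geqslant0}A_k(\Gamma)$
is finitely generated, and evaluation embeds $\calD/\Gamma$ as a Zariski
open subset of
\[
(\calD/\Gamma)^*=\Proj A(\Gamma).
\]
The same holds for $\Gamma'$.

\begin{theorem}\label{thm:comparison}
Pullback by $\hP$ gives ring isomorphisms $A(\Gamma)\cong R$ and
$A(\Gamma')\cong R^\tau$, taking weight $2k$ to degree $k$. The induced
isomorphisms
\[
\overline{\calM}(1,1)\cong(\calD/\Gamma)^*,\qquad
\overline{\calM}^*\cong(\calD/\Gamma')^*
\]
restrict to isomorphisms $\calM_0\cong\calD/\Gamma$ and
$\calM_0^*\cong\calD/\Gamma'$, and these are $\calP$ and $\calP'$.
\end{theorem}

\begin{proof}
Taking $t=-1$ in \eqref{eq:identities} shows that $-1$ acts trivially on
$\hD/\Gamma$, so forms of odd weight vanish. By Theorem~\ref{thm:cones} and
\eqref{eq:identities}, pullback identifies $A_{2k}(\Gamma)$ with the space
of $G$-invariant holomorphic functions on $X_0$ that are homogeneous of
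degree $k$. These are the invariant holomorphic sections of $\calO(k,k,k)$
over $\calR_0$. By Lemma~\ref{lem:codim} and Hartogs' theorem they extend
uniquely to $\calR$, so they are exactly the elements of $R$ of degree $k$.
Thus $A(\Gamma)\cong R$. By \eqref{eq:swap} it follows that
$A(\Gamma')=A(\Gamma)^\sigma\cong R^\tau$.

Now apply $\Proj$. For $u\in X_0$, evaluation of invariants at $u$
corresponds to evaluation of forms at $\hP(u)$. So the two isomorphisms
agree with $\calP$ on $\calM_0$ and with $\calP'$ on $\calM_0^*$. Since
$\hP$ is surjective, they map these open sets onto $\calD/\Gamma$ and
$\calD/\Gamma'$.
\end{proof}

Together with Remark~\ref{rem:polarization}, this proves
Theorems~\ref{thm:A} and~\ref{thm:B}.

\end{document}
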